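\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\subeq}{\preccurlyeq}
\newcommand{\tsr}{{\operatorname{tsr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GLc}[1]{{\overline{\GL (#1)}}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Large Subalgebras and Stable Rank One]{A short proof of
 permanence of stable rank one for large subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Archey and Phillips
that an infinite dimensional simple separable unital C*-algebra
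has stable rank one
if one of its centrally large subalgebras does.
The proof uses only continuous functional calculus
and one algebraic identity.
It needs neither approximate centrality nor separability,
so the theorem holds for all large subalgebras.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Large subalgebras, due to Phillips~\cite{Ph},
are modelled on the subalgebras which Putnam~\cite{Pt}
obtained by breaking an orbit of a minimal homeomorphism.
Archey and Phillips~\cite{AP} added an approximate commutation condition,
called the resulting subalgebras centrally large,
and showed that stable rank one passes from such a subalgebra
to the containing algebra (Theorem~6.3 of~\cite{AP}).
In this paper we prove (Theorem~\ref{T_Main})
that if $B$ is any large subalgebra of an
infinite dimensional simple unital C*-algebra~$A$,
and $B$ has stable rank one,
then $A$ has stable rank one.
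The theorem of Archey and Phillips is a special case
(Corollary~\ref{C_AP}).
The introductions to \cite{Ph} and~\cite{AP} both suggest
that the commutation condition is needed here,
and we know of no earlier proof which avoids it.

We describe the earlier work and the method.
The proof in~\cite{AP} has the following steps.
\begin{itemize}
\item
Finiteness of~$A$, taken from~\cite{Ph},
and a theorem of R{\o}rdam~\cite{Ro}
reduce the problem to approximating two sided zero divisors.
\item
Central largeness is applied twice,
through a lemma (Lemma~6.2 of~\cite{AP})
which depends on the cancellation theorem of
R{\o}rdam and Winter~\cite{RW}.
\item
Unitaries in~$B$ are used to bring the element into triangular position.
\item
Invertible approximants are built from a simulated
$5 \times 5$ matrix decomposition (Lemma~5.2 of~\cite{AP}).
\end{itemize}
A version of this strategy with projections
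occurs in Theorem~5.3 of~\cite{OP}.
Li and Niu adapted the matrix lemma
to crossed products by amenable groups (Section~4 of~\cite{LN}).
Recently Elliott, Li, Niu, and Wang proved a related permanence theorem
for weak tracial approximation (Theorem~6.4 of~\cite{ELNW}),
assuming strict comparison as well as approximate commutation.

Our proof works on one side only.
We perturb an element which is not left invertible
to an element~$c$ such that $c y = 0$ and $(1 - g) c \in B$,
with $g, y \in B$ positive and $g \subeq_B y$.
An explicit identity then shows that $c$ is a limit of products
of an element of~$B$ with two invertible elements.
This replaces all four steps above,
and no result from the papers just mentioned is used in the proof.

Two of the ideas are borrowed.
The use of zero divisors and nilpotent elements
to find invertible approximants goes back to R{\o}rdam~\cite{Ro},
and factors of the form $1 + n$ with $n^2 = 0$
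already appear in the proof of Lemma~5.2 of~\cite{AP}.
Lemma~\ref{L_Ann}, which finds an approximate annihilator inside~$B$,
is a variant of Lemma~5.3 of~\cite{Ph};
a selfadjoint version is in Section~3 of~\cite{ZFF}.
We prove it directly.
What we contribute is the factorization in Lemma~\ref{L_Fact},
and the observation that a one sided annihilator is enough.

Section~\ref{Sec:Def} contains the definitions.
We give the factorization in Section~\ref{Sec:Fact}
and prove the main theorem in Section~\ref{Sec:Tsr}.
Section~\ref{Sec:CP} explains how the known application
to minimal homeomorphisms is shortened.

Our conventions are as follows.
A unital subalgebra of~$A$ is a C*-subalgebra containing~$1_A$.
We write $A_{+}$ for the positive cone of~$A$,
$x_{+}$ for the positive part of a selfadjoint element~$x$,
and $\GL (A)$ for the invertible group.
Stable rank one~\cite{Rf}, written $\tsr (A) = 1$,
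means that $\GLc{A} = A$.
The set $\GLc{A}$ is always closed under products and adjoints.

\section{Cuntz comparison and large subalgebras}\label{Sec:Def}

The first definition comes from~\cite{Cz}.

\begin{dfn}\label{D_Cuntz}
Let $B$ be a unital C*-algebra and let $g, y \in B_{+}$.
We write $g \subeq_B y$ if $g$ is in the closure of
$\{ r y r^* \colon r \in B \}$.
\end{dfn}

In~\cite{AP}, the element $r$ is allowed to lie in $K \otimes B$,
where $K$ is the algebra of compact operators.
This gives the same relation on~$B_{+}$,
since $r$ can be replaced by its compression to the corner~$B$.

\begin{dfn}[Definition~4.1 of~\cite{Ph};
Definition~3.1 of~\cite{AP}]\label{D_Large}
Let $B$ be a unital subalgebra of an
infinite dimensional simple unital C*-algebra~$A$.
Call $B$ {\emph{large}} in~$A$ if,
given $m \in \N$, $a_1, \ldots, a_m \in A$, $\ep > 0$,
$x \in A_{+}$ of norm one, and $y \in B_{+} \setminus \{ 0 \}$,
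one can find $c_1, \ldots, c_m \in A$ and $g \in B$ satisfying:
\begin{enumerate}
\item\label{Lg1}
$0 \leq g \leq 1$.
\item\label{Lg2}
$\| c_j - a_j \| < \ep$ for all~$j$.
\item\label{Lg3}
$(1 - g) c_j \in B$ for all~$j$.
\item\label{Lg4}
$g \subeq_B y$ and $g \subeq_A x$.
\item\label{Lg5}
$\| (1 - g) x (1 - g) \| > 1 - \ep$.
\end{enumerate}
Call $B$ {\emph{centrally large}} in~$A$ if they can always be chosen
to satisfy also:
\begin{enumerate}
\setcounter{enumi}{5}
\item\label{Lg6}
$\| g a_j - a_j g \| < \ep$ for all~$j$.
\end{enumerate}
\end{dfn}

\section{A factorization lemma}\label{Sec:Fact}

The model for the next lemma is the case in which
$g \in B$ is a projection, $c g = 0$, and $(1 - g) c \in B$.
With respect to $1 = (1 - g) + g$,
the second column of~$c$ is then zero and the first row is in~$B$.
For $t > 0$ we get
\[
c + t g
 = \begin{pmatrix} b & 0 \\ d & t \end{pmatrix}
 = \begin{pmatrix} b & 0 \\ 0 & t \end{pmatrix}
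   \begin{pmatrix} 1 & 0 \\ t^{-1} d & 1 \end{pmatrix},
\]
an element of~$B$ times an invertible element.
This column operation turns out to make sense without any projections.

\begin{lem}\label{L_Fact}
Let $A$ be a unital C*-algebra,
and let $B \subset A$ be a unital subalgebra with $\tsr (B) = 1$.
Let $c \in A$ and $g, y \in B_{+}$ satisfy
\[
c y = 0,
\qquad
(1 - g) c \in B,
\andeqn
g \subeq_B y.
\]
Then $c \in \GLc{A}$.
\end{lem}

\begin{proof}
Choose $r \in B$ such that $\| r y r^* - g \| < 1$, and set
\[
s = 1 - g + r y r^*
\andeqn
n = y r^* c.
\]
Then $s$ is invertible, because $\| s - 1 \| < 1$.
Since $c y = 0$, we have $c n = 0$, and hence $n^2 = 0$.
For $t > 0$, using $c n = 0$ at the first step, we get
\[
\big[ (1 - g) c + t r \big] (1 + t^{-1} n)
 = (1 - g) c + t r + r y r^* c
 = s c + t r.
\]
That is,
\begin{equation}\label{Eq_Fact}
c + t s^{-1} r
 = s^{-1} \big[ (1 - g) c + t r \big] (1 + t^{-1} n).
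\end{equation}
On the right, the first factor is invertible,
the last has inverse $1 - t^{-1} n$,
and the middle one is in $B = \GLc{B} \subset \GLc{A}$.
So $c + t s^{-1} r \in \GLc{A}$.
Now let $t \to 0$.
\end{proof}

\section{Large subalgebras and stable rank one}\label{Sec:Tsr}

To apply Lemma~\ref{L_Fact}, we need an annihilator which lies in~$B$.
The following lemma provides one, up to a small perturbation.

\begin{lem}\label{L_Ann}
Let $B$ be a large subalgebra of an
infinite dimensional simple unital C*-algebra~$A$.
Let $a \in A$ be an element which is not left invertible,
and let $\ep > 0$.
Then there are $e \in B$ and $y \in B_{+} \setminus \{ 0 \}$ such that
\[
0 \leq e \leq 1,
\qquad
e y = y,
\andeqn
\| a e \| < \ep.
\]
\end{lem}

\begin{proof}
Choose $\dt \in \big( 0, \tfrac{1}{4} \big)$
with $\dt (1 + \| a \|) < \tfrac{\ep}{4}$.
Since $a$ is not left invertible,
$0$ is in the spectrum of $| a | = (a^* a)^{1/2}$.
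So the positive element $x = (1 - \dt^{-1} | a |)_{+}$ satisfies
\[
\| x \| = 1
\andeqn
\| a x \| = \big\| \, | a | x \big\| \leq \dt.
\]
Apply Definition~\ref{D_Large} with $m = 1$ and $a_1 = x$,
with this~$x$,
and with $\dt$ and~$1$ in place of $\ep$ and~$y$,
getting $c_1$ and~$g$.
Set $b = c_1^* (1 - g)$.
By (\ref{Lg1}), (\ref{Lg2}), and~(\ref{Lg3}),
we have $b \in B$ and $\| b - x (1 - g) \| < \dt$.
Therefore, using~(\ref{Lg5}) for the first estimate,
\[
\| b \| > \| (1 - g) x (1 - g) \| - \dt > 1 - 2 \dt > \tfrac{1}{2}
\andeqn
\| a b \| \leq \| a x \| + \dt \| a \| < \tfrac{\ep}{4}.
\]
Thus $h = \| b \|^{-2} b b^* \in B_{+}$ has norm one, and
$\| a h \| \leq \| b \|^{-1} \| a b \| < \tfrac{\ep}{2}$.
Using functional calculus, define
\[
e = \min (2 h, 1)
\andeqn
y = \big( h - \tfrac{1}{2} \big)_{+}.
\]
Then $0 \leq e \leq 1$, $e y = y$, and $y \neq 0$.
Finally, $e^2 \leq 4 h^2$ gives $\| a e \| \leq 2 \| a h \| < \ep$.
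\end{proof}

\begin{thm}\label{T_Main}
Let $B$ be a large subalgebra of an
infinite dimensional simple unital C*-algebra~$A$.
If $\tsr (B) = 1$, then $\tsr (A) = 1$.
\end{thm}

\begin{proof}
Let $a \in A$; we show that $a \in \GLc{A}$.
If $a$ and $a^*$ are both left invertible, then $a$ is invertible.
Since $\GLc{A}$ is closed under adjoints,
we may therefore assume that $a$ is not left invertible.

Let $\ep > 0$, and choose $e$ and~$y$ as in Lemma~\ref{L_Ann}.
Apply Definition~\ref{D_Large} with $m = 1$, $a_1 = a$, $x = 1$,
and these $\ep$ and~$y$.
We get $c_1 \in A$ and $g \in B_{+}$ such that
\[
\| c_1 - a \| < \ep,
\qquad
(1 - g) c_1 \in B,
\andeqn
g \subeq_B y.
\]
Set $c = c_1 (1 - e)$.
Then $c y = 0$ because $e y = y$,
and $(1 - g) c \in B$ because $e \in B$.
So $c \in \GLc{A}$ by Lemma~\ref{L_Fact}.
Also,
\[
\| c - a \| \leq \| (c_1 - a) (1 - e) \| + \| a e \| < 2 \ep.
\]
As $\ep > 0$ is arbitrary, $a \in \GLc{A}$.
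\end{proof}

Centrally large subalgebras are large by definition,
so we obtain the main theorem of~\cite{AP}.

\begin{cor}[Theorem~6.3 of~\cite{AP}]\label{C_AP}
An infinite dimensional simple separable unital C*-algebra
which contains a centrally large subalgebra of stable rank one
has stable rank one.
\end{cor}

The proof of Theorem~\ref{T_Main}
uses Definition~\ref{D_Large} only for $m = 1$,
and does not use the relation $g \subeq_A x$.
Simplicity and infinite dimensionality are assumed
only because they are part of that definition.

\section{Application to crossed products}\label{Sec:CP}

The result of this section is known.
Archey and Phillips proved it for spaces
which map continuously onto the Cantor set (Theorem~7.1 of~\cite{AP})
and, with Niu, conjectured the general case,
which Alboiu and Lutley then proved~\cite{AL}.
Both proofs rely on the central largeness of an orbit breaking subalgebra,
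which is established by a separate argument
in Section~4 of~\cite{AP}.
With Theorem~\ref{T_Main}, that step can be omitted.

\begin{cor}[Alboiu and Lutley~\cite{AL}]\label{C_CP}
Let $h$ be a minimal homeomorphism
of an infinite compact metric space~$X$.
Then $\tsr (C^* (\Z, X, h)) = 1$.
\end{cor}

\begin{proof}
Fix $z \in X$, and let $u$ be the unitary implementing~$h$.
Let $B$ be the subalgebra generated by $C (X)$
and $\{ f u \colon f \in C (X), \ f (z) = 0 \}$.
By Theorem~7.10 of~\cite{Ph}, $B$ is large in $C^* (\Z, X, h)$.
It is shown in~\cite{AL} that $B$ is a simple direct limit
of diagonal subhomogeneous algebras with diagonal connecting maps,
and (Theorem~3.30 there) that such limits have stable rank one.
Apply Theorem~\ref{T_Main}.
\end{proof}

\end{document}
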